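# Local Search for Facility Location with Matroid Incompatibilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a constant-factor approximation for *facility location with matroid incompatibilities*. In this problem, one opens facilities in a metric space and assigns each client to one of them, so that the clients sharing a facility are independent in a given matroid. The goal is to minimize the sum of opening and connection costs. Constant factors were previously known when all opening costs are equal, and for partition matroids.

We show that, for every matroid and arbitrary opening costs, a solution that cannot be improved by adding, deleting or swapping one facility costs at most $7.799$ times the optimum. This proves a conjecture of Friggstad and Wu. It yields a deterministic polynomial-time $7.8$-approximation, which also improves on their factor of $15+\varepsilon$ for partition matroids.

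Our analysis replaces swaps by *tolls* on open facilities, and bounds the joint effect of many tolls through the dual of the assignment problem. It extends without loss to clients that may be rejected at a penalty.

## 1 Introduction

When customers are assigned to warehouses, or jobs to service centers, distance is rarely the only concern. A site can handle only so many customers, some goods must not be stored together, and each job may need one of a few specialized machines. Whether a client can be served at a site then depends on which other clients are served there. Such incompatibilities have been studied in operations research [10]. In full generality they contain graph coloring, so good approximation guarantees require some structure.

In this paper we consider the model of Friggstad and Wu [6], in which this structure is a matroid. We are given a finite set $C$ of clients, a set $F$ of $n$ facilities with opening costs $f_i\ge 0$, and a metric $d$ on $C\cup F$, in which distinct points may have distance zero. We are also given a matroid $M=(C,\mathcal I)$ by an independence oracle.¹ An *assignment* to a set $X\subseteq F$ is a map $\sigma:C\to X$ with $\sigma^{-1}(i)\in\mathcal I$ for all $i\in X$. The set $X$ is *feasible* if it admits an assignment, and we assume that $F$ is feasible. We write

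$$
f(X):=\sum_{i\in X}f_i,\qquad c(X):=\min_\sigma\sum_{j\in C}d(j,\sigma(j)),\qquad \operatorname{cost}(X):=f(X)+c(X),
$$

where the minimum is over all assignments to $X$ and equals $\infty$ if there is none. *Facility location with matroid incompatibilities*, in short FL-MI, is the problem of minimizing $\operatorname{cost}(X)$.

The free matroid gives uncapacitated facility location, and uniform matroids give facility location with uniform hard capacities. Partition matroids bound the number of clients from each of several groups, and laminar matroids do so for a hierarchy of groups. Transversal matroids require that the clients at a facility can be matched to distinct resources.

A classic algorithm for these problems is local search. A *neighbor* of $S\subseteq F$ is obtained by adding one facility, deleting one facility, or swapping an open facility for a closed one. A feasible set is *locally optimal* if no neighbor is cheaper. In the uncapacitated case, Arya et al. [3] showed that local optima are $3$-approximations, and that this is tight. For uniform capacities, Korupolu, Plaxton and Rajaraman [8] obtained a constant factor. Chudak and Williamson [5] improved it to $3+2\sqrt2$, and Aggarwal et al. [1] to $3$.

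Very recently, Friggstad and Wu [6] gave a $(1+\sqrt2+\varepsilon)$-approximation for FL-MI with equal opening costs, and a $(15+\varepsilon)$-approximation for partition matroids with arbitrary opening costs. The second analysis reassigns each group of clients separately, which has no counterpart in a general matroid. They conjectured that local optima are nevertheless always within a constant factor of the optimum [6, Conjecture 18]. This leaves two questions.

1. Does FL-MI admit a constant-factor approximation when both the matroid and the opening costs are arbitrary?
2. Does plain local search achieve one?

¹ A matroid is a non-empty family $\mathcal I$ of *independent* sets, closed under taking subsets, in which a smaller independent set can always be extended by an element of a larger one. The rank $r(P)$ is the largest size of an independent subset of $P$. The function $r$ is monotone and submodular. See [11] for background.

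### Our results

We answer both questions affirmatively. Our main result proves the conjecture of Friggstad and Wu.

**Theorem 1.** *In every instance of FL-MI, each locally optimal set $S$ and each feasible set $O$ satisfy $\operatorname{cost}(S)\le 7.799\cdot\operatorname{cost}(O)$.*

By the lower bound in [3], the best constant in this statement is at least $3$. We do not determine it exactly. The proof also applies to approximate local optima, and hence gives an efficient algorithm.

**Theorem 2.** *There is a deterministic polynomial-time $7.8$-approximation for FL-MI.*

To our knowledge, no constant factor was known for arbitrary opening costs even with laminar or transversal matroids. For partition matroids, Theorem 2 nearly halves the previous factor. For uniform matroids, and for equal opening costs, the bounds of [1] and [6] remain stronger.

Finally, the analysis carries over to the variant in which each client $j$ may be left unassigned at a penalty $p_j\ge0$.

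**Theorem 3.** *Theorems 1 and 2 also hold for FL-MI with penalties.*

### Further related results and techniques

Constant factors are known for facility location with non-uniform capacities, both by local search [4] and by LP rounding [2]. In contrast, giving each facility its own matroid makes the problem as hard to approximate as set cover [6]. FL-MI differs from the matroid median problem [9], where the matroid constrains the set of open facilities.

We use two ideas of Friggstad and Wu [6]. The first is their dual proof that $c$ is supermodular, which we extend to tolls. The second is to choose the facilities that stay open by a minimum-cost injection of $O$ into $S$. We apply such an injection separately to each cost class of $S$, and only to the facilities of $O$ that are expensive for that class. The cheap ones are handled by tolls.

To keep different classes from charging the same client, we decompose the two assignments into alternating paths, as is done for uniform capacities [8, 5]. Our paths depend on a dual solution and need not describe feasible exchanges, which is why they work for any matroid. The classes come from a randomly shifted geometric grid, a standard device (see, e.g., [7]).

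### Organization of the paper

Section 2 introduces tolls and relates them to local search. Section 3 contains our main technical step, which shows that many tolls can be imposed simultaneously at small cost. Section 4 derives Theorems 1 and 2, and Section 5 treats penalties.

## 2 Local search and tolls

We write $x^+:=\max\{x,0\}$, and $S-s+o$ for $(S\setminus\{s\})\cup\{o\}$. The algorithm is the usual one, restricted to steps that make noticeable progress.

> **Algorithm 1:** Local search with parameter $\varepsilon\in(0,1)$.
>
> 1. Set $S=F$.
> 2. While some neighbor $S'$ of $S$ satisfies $\operatorname{cost}(S')<\left(1-\frac{\varepsilon}{6n}\right)\operatorname{cost}(S)$, set $S=S'$.
> 3. Return $S$.

For $\delta\ge0$, we call a feasible set $S$ *$\delta$-stable* if $\operatorname{cost}(S')\ge\operatorname{cost}(S)-\delta$ for every neighbor $S'$. Thus the local optima are the $0$-stable sets.

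A *toll vector* is a vector $t\in[0,\infty]^F$, where each client assigned to $i$ pays an additional $t_i$. We define

$$
c(t):=\min_\sigma\sum_{j\in C}\bigl(d(j,\sigma(j))+t_{\sigma(j)}\bigr),
$$

where $\sigma$ ranges over all assignments to $F$. For $X\subseteq F$, let $t^X$ be $0$ on $X$ and $\infty$ elsewhere, so that $c(t^X)=c(X)$. We denote by $\chi^s$ the unit vector of facility $s$.

Given *prices* $\beta\in\mathbb R^C$, a facility $i$ and a *level* $u\ge0$, let

$$
\rho_i^\beta(u):=r\bigl(\{j\in C \mid \beta_j-d(j,i)>u\}\bigr).
$$

The following dual description of $c(t)$ shows that a toll of $t_i$ removes the levels below $t_i$. Without tolls, it appears in [6].

**Lemma 4.** *If $c(t)<\infty$, then $c(t)=\max_{\beta\in\mathbb R^C}L_t(\beta)$, where*

$$
L_t(\beta):=\sum_{j\in C}\beta_j-\sum_{i:\,t_i<\infty}\int_{t_i}^\infty\rho_i^\beta(u)\,du .
$$

*Proof.* We use two theorems of Edmonds (see [11, Chapters 40 and 41]). First, the intersection of the independent set polytopes of two matroids is integral. Second, by the greedy algorithm, every $z\in\mathbb R^C$ satisfies

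$$
\max_{I\in\mathcal I}\sum_{j\in I}z_j=\int_0^\infty r(\{j\mid z_j>u\})\,du. \tag{1}
$$

Let $X=\{i\mid t_i<\infty\}$. Consider all $x\in\mathbb R^{X\times C}$ such that each row $x_i$ lies in the independent set polytope of $M$, and $\sum_{i}x_{ij}=1$ for all $j\in C$. These vectors form a face of the intersection of two independent set polytopes, namely those of a direct sum of copies of $M$ and of a partition matroid. Hence $c(t)$ is the minimum of $\sum_{i,j}(d(j,i)+t_i)x_{ij}$ over these vectors. Dualizing the equations gives

$$
c(t)=\max_\beta\Bigl(\sum_{j\in C}\beta_j-\sum_{i\in X}\max_{I\in\mathcal I}\sum_{j\in I}\bigl(\beta_j-d(j,i)-t_i\bigr)\Bigr),
$$

and the claim follows from (1). ∎

We next show that $c$ is supermodular in the tolls. For tolls in $\{0,\infty\}$ this is proved in [6], by the same argument. The symbols $\vee$ and $\wedge$ denote the coordinate-wise maximum and minimum.

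**Lemma 5.** *Any two toll vectors satisfy $c(t)+c(t')\le c(t\vee t')+c(t\wedge t')$.*

*Proof.* We may assume $c(t\vee t')<\infty$, in which case all four values are finite. Let $\beta$ and $\beta'$ attain the maximum in Lemma 4 for $t$ and $t'$, respectively. Fix a facility $i$ and a level $u$. Let $P=\{j\mid\beta_j-d(j,i)>u\}$, and define $P'$ likewise from $\beta'$. Then

$$
\mathbf 1[u\ge t_i\vee t_i']\,r(P\cup P')+\mathbf 1[u\ge t_i\wedge t_i']\,r(P\cap P')\le\mathbf 1[u\ge t_i]\,r(P)+\mathbf 1[u\ge t_i']\,r(P').
$$

Indeed, this is submodularity of $r$ if $u$ is at least both tolls, and monotonicity of $r$ if $u$ is at least exactly one of them. Otherwise both sides vanish. We integrate over $u$, sum over $i$, and use $\beta+\beta'=(\beta\vee\beta')+(\beta\wedge\beta')$. This gives

$$
L_t(\beta)+L_{t'}(\beta')\le L_{t\vee t'}(\beta\vee\beta')+L_{t\wedge t'}(\beta\wedge\beta'),
$$

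and Lemma 4 completes the proof. ∎

As in [6], supermodularity bounds the connection cost of a stable set.

**Lemma 6.** *If $S$ is $\delta$-stable and $O$ is feasible, then $c(S)\le\operatorname{cost}(O)+n\delta$.*

*Proof.* Let $O\setminus S=\{o_1,\dots,o_q\}$ and $X_h=S\cup\{o_1,\dots,o_h\}$. Applying Lemma 5 to $t^{X_{h-1}}$ and $t^{S+o_h}$, and then using stability, we obtain

$$
c(X_{h-1})-c(X_h)\le c(S)-c(S+o_h)\le f_{o_h}+\delta .
$$

The claim follows by summing over $h$, because $c(X_q)\le c(O)$. ∎

It remains to bound the opening cost. The next lemma explains the role of tolls: a toll of $d(s,o)$ on $s$ pays for moving the clients of $s$ to $o$. Let $\Lambda:=\max_{i\in F}f_i$, and let $d(v,Y):=\min_{o\in Y}d(v,o)$, with $d(v,\emptyset)=\infty$.

**Lemma 7.** *Let $S$ be $\delta$-stable, let $\varphi\ge0$, and let $Y\subseteq F\setminus S$ satisfy $f_o\le\varphi$ for all $o\in Y$. Then, for $s\in S$ and $\tau=\min\{\Lambda,d(s,Y)\}$,*

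$$
c(t^S+\tau\chi^s)-c(S)\ge f_s-\delta-\varphi .
$$

*Proof.* Let $t=t^S+\tau\chi^s$, and let $\sigma$ attain $c(t)$. We distinguish three cases.

- If $\sigma$ assigns no client to $s$, then $c(t)\ge c(S-s)\ge c(S)+f_s-\delta$.
- If $\sigma$ assigns a client to $s$ and $\tau=\Lambda$, then $c(t)\ge c(S)+\Lambda\ge c(S)+f_s$.
- Otherwise $\tau=d(s,o)$ for some $o\in Y$. Since $o\notin S$, moving the independent set $\sigma^{-1}(s)$ to $o$ gives an assignment to $S-s+o$. As $d(j,o)\le d(j,s)+\tau$ for all $j$, we get $c(t)\ge c(S-s+o)\ge c(S)+f_s-f_o-\delta$. ∎

## 3 Imposing many tolls at once

Throughout this section, $S$ and $O$ are arbitrary feasible sets. A function $\theta:F\to\mathbb R_{\ge0}$ is called *Lipschitz* if $|\theta(v)-\theta(v')|\le d(v,v')$ for all $v,v'\in F$. We start by recording the dual certificate of a minimum-cost injection in the form that we need.

**Lemma 8.** *Let $E,B\subseteq F$ with $|E|<|B|$. There are an injection $\mu:E\to B$ and a Lipschitz function $\theta$ such that*

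1. *$\theta(s)=0$ for all $s\in B\setminus\mu(E)$, and*
2. *$\theta(o)=\theta(\mu(o))+d(o,\mu(o))$ for all $o\in E$.*

*Proof.* Let $\mu$ be an injection minimizing $\sum_{o\in E}d(o,\mu(o))$. By duality for bipartite matching, there are $y\in\mathbb R^E$ and $z\in\mathbb R_{\ge0}^B$ with $y_o\le z_s+d(o,s)$ for all $o\in E$ and $s\in B$. Moreover, equality holds for $s=\mu(o)$, and $z_s=0$ for $s\notin\mu(E)$.

The function $\theta(v):=\min_{s\in B}(z_s+d(v,s))$ is Lipschitz and has the first property. It also satisfies $\theta(o)=y_o$ for $o\in E$. Hence, for $s=\mu(o)$,

$$
\theta(s)\le z_s=\theta(o)-d(o,s)\le\theta(s),
$$

which is the second property. ∎

The following lemma is the core of our analysis. It considers several disjoint classes of facilities, each with its own toll function. In each class we may have to exempt some facilities from the toll. The total increase in cost, however, does not depend on the number of classes.

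**Lemma 9.** *Let $B_1,\dots,B_q$ be pairwise disjoint subsets of $S\setminus O$, let $\tau_1,\dots,\tau_q$ be Lipschitz functions, and let*

$$
E_k:=\{o\in O\setminus S\mid\tau_k(o)>0\}.
$$

*Then there are sets $T_k\subseteq B_k$ with $|B_k\setminus T_k|\le|E_k|$ such that the toll vector $t=t^S+\sum_{k}\sum_{s\in T_k}\tau_k(s)\chi^s$ satisfies*

$$
c(t)-c(S)\le 2\bigl(c(S)+c(O)\bigr).
$$

*Proof.* If $|B_k|\le|E_k|$, we set $T_k=\emptyset$ and remove $B_k$ from the list. For every remaining class, Lemma 8 provides an injection $\mu_k:E_k\to B_k$ and a function $\theta_k$. We set $T_k=B_k\setminus\mu_k(E_k)$.

Fix optimal assignments $\sigma$ to $S$ and $\sigma^*$ to $O$. Let $A_i=\sigma^{-1}(i)$ and $A_i^*=(\sigma^*)^{-1}(i)$, and let

$$
\ell_j:=d(j,\sigma(j))+d(j,\sigma^*(j)),\qquad\text{so that}\qquad\sum_{j\in C}\ell_j=c(S)+c(O).
$$

Since $S$ is feasible, $c(t)$ is finite. Let $\beta$ attain the maximum in Lemma 4, and define

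$$
a_j:=\bigl(\beta_j-d(j,\sigma(j))\bigr)^+,\qquad b_j:=\bigl(\beta_j-d(j,\sigma^*(j))\bigr)^+,\qquad \Pi_s:=\int_{t_s}^\infty\rho_s^\beta(u)\,du .
$$

Observe that $a_j\le b_j+\ell_j$. We will show

$$
\sum_{s\in S}\Pi_s\ge\sum_{j\in C}a_j-2\sum_{j\in C}\ell_j. \tag{2}
$$

This implies the lemma, because $c(t)=\sum_j\beta_j-\sum_{s\in S}\Pi_s$ and $\sum_j(\beta_j-a_j)\le c(S)$.

To bound $\Pi_s$ from below, we may use different independent sets at different levels. Indeed, the rank of a set is at least the size of its intersection with any independent set. Thus, for $I\in\mathcal I$ and any measurable $U\subseteq[0,\infty)$,

$$
\int_U\rho_s^\beta(u)\,du\ge\sum_{j\in I}\operatorname{length}\bigl(\{u\in U\mid u<\beta_j-d(j,s)\}\bigr). \tag{3}
$$

**Facilities in $S\setminus O$.** If $s\in S\setminus O$ lies in no remaining class, then $t_s=0$, and (3) with $I=A_s$ gives

$$
\Pi_s\ge\sum_{j\in A_s}a_j. \tag{4}
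$$

For class $k$ and $v\in F$, consider the possibly empty *window* $W_k(v):=[\theta_k(v),\tau_k(v))$. The part of this window below $x\in\mathbb R$ has length

$$
w_k(v,x):=\bigl(\min\{x,\tau_k(v)\}-\theta_k(v)\bigr)^+ .
$$

If $s\in T_k$, then $\theta_k(s)=0$, so the toll on $s$ removes exactly the levels in $W_k(s)$. Applying (3) with $I=A_s$ to the other levels yields

$$
\Pi_s\ge\sum_{j\in A_s}\bigl(a_j-w_k(s,a_j)\bigr)\qquad\text{for } s\in T_k. \tag{5}
$$

Now let $s=\mu_k(o)$ with $o\in E_k$, so that $t_s=0$. We use $I=A_s$ outside $W_k(s)$, and $I=A_o^*$ inside it. For $j\in A_o^*$, the identity $\theta_k(o)=\theta_k(s)+d(o,s)$ gives

$$
\begin{aligned}
w_k\bigl(s,\beta_j-d(j,s)\bigr)
&=\bigl(\min\{\beta_j-d(j,s)+d(o,s),\ \tau_k(s)+d(o,s)\}-\theta_k(o)\bigr)^+\\
&\ge\bigl(\min\{\beta_j-d(j,o),\ \tau_k(o)\}-\theta_k(o)\bigr)^+\\
&=w_k(o,b_j).
\end{aligned}
$$

The inequality uses the triangle inequality and the Lipschitz property of $\tau_k$. The last equality holds because $w_k(o,x)=0$ for $x\le0$. Hence

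$$
\Pi_s\ge\sum_{j\in A_s}\bigl(a_j-w_k(s,a_j)\bigr)+\sum_{j\in A_o^*}w_k(o,b_j)\qquad\text{for } s=\mu_k(o). \tag{6}
$$

**Facilities in $S\cap O$.** Let $s\in S\cap O$, so that $t_s=0$. List $A_s$ by non-increasing value of $a_j$, and list $A_s^*$ by non-increasing value of $b_j$. For $j\in A_s^*$, let $\pi(j)$ be the client whose position in the first list equals that of $j$ in the second, if there is such a client. Define

$$
\Delta_j:=\begin{cases}(b_j-a_{\pi(j)})^+&\text{if $\pi(j)$ is defined,}\\ b_j&\text{otherwise.}\end{cases}
$$

Let $a_{(h)}$ and $b_{(h)}$ be the values at position $h$, where the shorter list is padded with zeros. Since $A_s$ and $A_s^*$ are independent and both lists are sorted, every $u\ge0$ satisfies

$$
\rho_s^\beta(u)\ge\max\bigl\{|\{h\mid a_{(h)}>u\}|,\ |\{h\mid b_{(h)}>u\}|\bigr\}=\bigl|\{h\mid\max\{a_{(h)},b_{(h)}\}>u\}\bigr| .
$$

Integrating over $u$, we obtain

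$$
\Pi_s\ge\sum_h\max\{a_{(h)},b_{(h)}\}=\sum_{j\in A_s}a_j+\sum_{j\in A_s^*}\Delta_j\qquad\text{for } s\in S\cap O. \tag{7}
$$

For clients with $\sigma^*(j)\notin S$, we leave $\pi(j)$ undefined and set $\Delta_j=0$.

**Charging along paths.** Each facility of $S$ is covered by exactly one of (4)–(7). Summing these inequalities, we see that (2) follows from

$$
\sum_k\sum_{s\in B_k}\sum_{j\in A_s}w_k(s,a_j)\ \le\ \sum_k\sum_{o\in E_k}\sum_{j\in A_o^*}w_k(o,b_j)+\sum_{j\in C}(\Delta_j+2\ell_j). \tag{8}
$$

Consider a term on the left-hand side, given by $s\in B_k$ and $j\in A_s$. Let $P=(j_1,\dots,j_h)$ be the path obtained by starting at $j_1=j$ and applying $\pi$ for as long as it is defined. The partial map $\pi$ is injective, and its image contains only clients that $\sigma$ assigns to $S\cap O$. In particular, $j$ is not in this image. Hence $P$ never repeats a client, and paths with different starting clients are disjoint. Since the classes are disjoint, different terms have different starting clients.

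Write $\ell(P)$ and $\Delta(P)$ for the sums of $\ell$ and $\Delta$ over $P$. We have $a_{j_g}\le b_{j_g}+\ell_{j_g}$ for $g\le h$, and $b_{j_g}\le a_{j_{g+1}}+\Delta_{j_g}$ for $g<h$. Therefore

$$
a_j\le b_{j_h}+\ell(P)+\sum_{g<h}\Delta_{j_g}. \tag{9}
$$

Let $o=\sigma^*(j_h)$. There are two cases.

*Case $o\in S$.* As $\pi(j_h)$ is undefined, we have $\Delta_{j_h}=b_{j_h}$. Thus (9) gives

$$
w_k(s,a_j)\le a_j\le\ell(P)+\Delta(P).
$$

*Case $o\notin S$.* Since $\sigma^*(j_g)=\sigma(j_{g+1})$ for $g<h$, the triangle inequality gives $d(s,o)\le\ell(P)$. Hence $\tau_k(s)\le\tau_k(o)+\ell(P)$ and $\theta_k(s)\ge\theta_k(o)-\ell(P)$. Together with (9), this implies

$$
w_k(s,a_j)\le w_k(o,b_{j_h})+2\ell(P)+\Delta(P).
$$

If $o\in E_k$, then $w_k(o,b_{j_h})$ is a term on the right-hand side of (8). If $o\notin E_k$, then $\tau_k(o)=0$ and $w_k(o,b_{j_h})$ vanishes.

All terms on the right-hand side of (8) are nonnegative, and each is used at most once because the paths are disjoint. This proves (8), and with it the lemma. ∎

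## 4 A constant factor for arbitrary opening costs

We now group the facilities of $S\setminus O$ by opening cost and give each class a threshold $\varphi$. Facilities of $O\setminus S$ of cost at most $\varphi$ serve as swap partners and define the tolls. Each more expensive one exempts at most one facility of the class, and pays for it. We use the constants

$$
\kappa:=\frac1{1+4e^{-2}}=0.64878\ldots\qquad\text{and}\qquad K:=\ln(5\kappa)=1.17678\ldots
$$

**Lemma 10.** *If $S$ is $\delta$-stable and $O$ is feasible, then*

$$
f(S\setminus O)\le\frac4K\bigl(f(O\setminus S)+c(S)+c(O)\bigr)+n\delta .
$$

*Proof.* Let $R=\{s\in S\setminus O\mid f_s>\delta\}$, and let $\bar f_s=f_s-\delta$ for $s\in R$. Then $f(S\setminus O)\le\sum_{s\in R}\bar f_s+n\delta$, so it suffices to bound this sum.

Choose $\xi\in[0,1)$ uniformly at random, and let $\Phi=\{e^{2(z+\xi)}\mid z\in\mathbb Z\}$. Every nonnegative measurable function $g$ satisfies

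$$
\mathbb E\Bigl[\sum_{\varphi\in\Phi}g(\varphi)\Bigr]=\int_{-\infty}^\infty g(e^{2x})\,dx=\frac12\int_0^\infty g(\varphi)\,\frac{d\varphi}\varphi. \tag{10}
$$

For $s\in R$, let $\varphi_s$ be the unique element of $\Phi$ in the interval $(\kappa e^{-2}\bar f_s,\ \kappa\bar f_s]$. For $\varphi\in\Phi$, define

$$
\begin{aligned}
B_\varphi&:=\{s\in R\mid\varphi_s=\varphi\},\\
\tau_\varphi(v)&:=\min\bigl\{\Lambda,\ d\bigl(v,\{o\in O\setminus S\mid f_o\le\varphi\}\bigr)\bigr\},\\
m(\varphi)&:=|\{o\in O\setminus S\mid f_o>\varphi\}|.
\end{aligned}
$$

The function $\tau_\varphi$ is Lipschitz, and it is positive on at most $m(\varphi)$ facilities of $O\setminus S$. We apply Lemma 9 to the finitely many non-empty classes $B_\varphi$. This yields sets $T_\varphi\subseteq B_\varphi$ with $|B_\varphi\setminus T_\varphi|\le m(\varphi)$, and a toll vector $t$. With $T=\bigcup_\varphi T_\varphi$, we obtain

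$$
\begin{aligned}
\sum_{s\in T}(\bar f_s-\varphi_s)
&\le\sum_{s\in T}\bigl(c(t^S+t_s\chi^s)-c(S)\bigr)&&\text{(by Lemma 7)}\\
&\le c(t)-c(S)&&\text{(by Lemma 5)}\\
&\le2\bigl(c(S)+c(O)\bigr)&&\text{(by Lemma 9).}
\end{aligned}
$$

For the second inequality, impose the tolls one at a time. If $t'$ is the toll vector just before $s$ is treated, then Lemma 5, applied to $t'$ and $t^S+t_s\chi^s$, bounds the term for $s$ by $c(t'+t_s\chi^s)-c(t')$. These differences telescope.

We now bound $\min\{\bar f_s-\varphi_s,\,4\varphi_s\}$ by its first argument for $s\in T$, and by its second argument for $s\in R\setminus T$. This gives

$$
\sum_{s\in R}\min\{\bar f_s-\varphi_s,\ 4\varphi_s\}\le2\bigl(c(S)+c(O)\bigr)+4\sum_{\varphi\in\Phi}\varphi\,m(\varphi). \tag{11}
$$

It remains to take expectations. By (10), the last term of (11) has expectation

$$
2\int_0^\infty m(\varphi)\,d\varphi=2f(O\setminus S),
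$$

where $m(\varphi)$ is defined by the same formula for all $\varphi>0$. For the left-hand side, we use (10) with the substitution $\varphi=x\bar f_s$. Since $\kappa e^{-2}<\frac15<\kappa$,

$$
\begin{aligned}
\mathbb E\bigl[\min\{\bar f_s-\varphi_s,\ 4\varphi_s\}\bigr]
&=\frac{\bar f_s}2\int_{\kappa e^{-2}}^{\kappa}\min\{1-x,\ 4x\}\,\frac{dx}x\\
&=\frac{\bar f_s}2\Bigl(4\bigl(\tfrac15-\kappa e^{-2}\bigr)+\ln(5\kappa)-\bigl(\kappa-\tfrac15\bigr)\Bigr)\\
&=\frac K2\,\bar f_s,
\end{aligned}
$$

where the last step uses $\kappa(1+4e^{-2})=1$. Hence (11) implies

$$
\frac K2\sum_{s\in R}\bar f_s\le2\bigl(c(S)+c(O)+f(O\setminus S)\bigr),
$$

as required. ∎

Combining the bounds on opening and connection costs gives the following result. Its case $\delta=0$ is Theorem 1.

**Theorem 11.** *If $S$ is $\delta$-stable and $O$ is feasible, then $\operatorname{cost}(S)\le7.799\cdot\operatorname{cost}(O)+6n\delta$.*

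*Proof.* Let $\eta=4/K$. Since $1.1767<K<2$, we have $1<\eta<3.3994$. Adding $f(S\cap O)$ to the bound of Lemma 10 gives

$$
f(S)\le\eta\bigl(\operatorname{cost}(O)+c(S)\bigr)+n\delta .
$$

By Lemma 6, it follows that

$$
\operatorname{cost}(S)\le\eta\operatorname{cost}(O)+(\eta+1)\,c(S)+n\delta\le(2\eta+1)\operatorname{cost}(O)+(\eta+2)\,n\delta .
$$

Finally, $2\eta+1<7.799$ and $\eta+2<6$. ∎

A suitable choice of $\varepsilon$ in Algorithm 1 now yields our algorithmic result, which we restate.

**Theorem 2.** *There is a deterministic polynomial-time $7.8$-approximation for FL-MI.*

*Proof.* We run Algorithm 1 with $\varepsilon=10^{-4}$. Its output $S$ is $\delta$-stable for $\delta=\varepsilon\operatorname{cost}(S)/(6n)$. For an optimal set $O$, Theorem 11 gives

$$
\operatorname{cost}(S)\le\frac{7.799}{1-\varepsilon}\operatorname{cost}(O)\le7.8\cdot\operatorname{cost}(O).
$$

For the running time, scale the rational input so that all distances and opening costs are integers. Each iteration multiplies the cost by less than $1-\varepsilon/(6n)$, so there are $O(n\log(2+\operatorname{cost}(F)))$ iterations. An iteration examines $O(n^2)$ neighbors. For each of them, an optimal assignment is a minimum-weight common independent set of size $|C|$ in the two matroids from the proof of Lemma 4. Weighted matroid intersection finds such a set, or shows that none exists, in polynomial time [11, Chapter 41]. ∎

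## 5 Extension to penalties

In this section, each client $j$ may be rejected at a penalty $p_j\ge0$. The value $c(X)$ now denotes the minimum sum of connection costs and penalties. No relation between the penalties and the metric is assumed.

**Theorem 3.** *Theorems 1 and 2 also hold for FL-MI with penalties.*

*Proof.* We model rejection by an extra facility $\bot\notin F$, which is always open and has neither an opening cost nor a toll. It carries the free matroid, and $d(j,\bot):=p_j$. Lemmas 4–6 and the computation of optimal assignments use neither the triangle inequality nor the fact that all facilities have the same matroid. They therefore remain valid. Lemmas 7 and 8 use these properties only for facilities in $F$, and are unchanged.

In the proof of Lemma 9, we define $a_j$, $b_j$ and $\ell_j$ as before. We still have $a_j\le b_j+\ell_j$ and $\sum_j\ell_j=c(S)+c(O)$. The left-hand side of (2) gains the term

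$$
\Pi_\bot=\sum_{j\in C}(\beta_j-p_j)^+\ge\sum_{j\in A_\bot}a_j+\sum_{j\in A_\bot^*\setminus A_\bot}b_j .
$$

We leave $\pi$ undefined on $A_\bot^*$. We set $\Delta_j=b_j$ for $j\in A_\bot^*\setminus A_\bot$, and $\Delta_j=0$ for $j\in A_\bot^*\cap A_\bot$. Then (7) also holds for $\bot$.

No path contains a client of $A_\bot$, since such a client neither starts a path nor lies in the image of $\pi$. A path that reaches a client $j\in A_\bot^*$ therefore ends there with $\Delta_j=b_j$. It is covered by the first case of the charging argument, which does not use the triangle inequality. All other paths involve only facilities in $F$, and are treated as before. Hence Lemma 9 holds, and the proofs of Section 4 apply without change. ∎
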